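\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\title[Level curves and upper curvature bounds]{Level curves of $p$-harmonic functions and upper curvature bounds on smooth and singular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a surface of bounded integral curvature without cusps has curvature at most $\kappa$ if and only if the length of the level curves of $p$-harmonic functions on its annuli satisfies a sharp second order differential inequality. This holds for every $\kappa\in\R$ and every $1<p<\infty$. For $\kappa>0$ the inequality is valid up to a critical length, which we determine exactly. We also describe the equality case.

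The case $p=2$, $\kappa=0$ confirms a conjecture of Adamowicz and Veronelli. Our work extends results of Alessandrini, Longinetti and Adamowicz--Veronelli.
\end{abstract}

\maketitle

\section{Introduction}

How the length of a level curve of a capacitary potential depends on the level is a classical question. For plane ring domains, convexity properties of the length were found by Longinetti~\cite{Lo}, Laurence~\cite{La} and Alessandrini~\cite{Al}. Adamowicz and Veronelli~\cite{AV1} brought curvature into the problem. For harmonic functions they showed that logarithmic convexity of the length characterizes the smooth surfaces with $K\le0$. They also proved this convexity on surfaces of bounded integral curvature (BIC surfaces) with non-positive curvature measure. They conjectured the converse of the latter result, naming the singular part of the curvature as the obstacle \cite[Remark 3.4]{AV1}. In~\cite{AV2} they extended the smooth inequality, again for $K\le0$, to a class of equations that contains the $p$-Laplacian.

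The aim of this paper is to prove a sharp inequality and its converse on singular surfaces, for all exponents $p$ and for upper curvature bounds of either sign.

Fix $1<p<\infty$ and put
\[
\gamma=\frac1{p-1},\qquad
\Psi(x)=\begin{cases}x^{1-\gamma}/(1-\gamma),&p\ne2,\\ \log x,&p=2,\end{cases}
\qquad \Lambda_p=\frac{4\pi^2}{\max\{4,\,p+1\}}.
\]
An \emph{annulus} is an open set $\Om$ homeomorphic to $\mathbb S^1\times\R$. A \emph{potential} on $\Om$ is a solution of
\begin{equation}\label{DP}\tag{DP}
\begin{cases}
\dv_g(|\nabla u|_g^{p-2}\nabla_g u)=0\quad\text{in }\Om,\\
u\to t_1\text{ at one end of }\Om,\quad u\to t_2\text{ at the other end},
\end{cases}
\end{equation}
where $t_1<t_2$. No regularity of $\partial\Om$ is assumed. We write $L(t)=\mathcal H^1(\{u=t\})$ for the length of a level set and $\Phi=(t_2-t_1)^{-1}\int_\Om|\nabla u|_g^p\,dA$ for the flux of $u$. Our main result, Theorem~\ref{thm:main}, concerns a BIC surface without cusps, with curvature measure $\omega$ and area measure $A$. It says that \emph{$\omega\le\kappa A$ holds if and only if every potential satisfies}
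\begin{equation}\label{main}\tag{$\mathrm I_\kappa$}
\big(\Psi(L)\big)''+\kappa\,\Phi^{-2\gamma}L^{1+\gamma}\ \ge\ 0\qquad\text{on }\{t\in(t_1,t_2):\kappa L(t)^2<\Lambda_p\}.
\end{equation}
For $\kappa\le0$ there is no restriction on $t$. For harmonic functions \eqref{main} reads $(\log L)''\ge-\kappa L^2/\Phi^2$ on $\{\kappa L^2<\pi^2\}$. In the variable $r$ defined by $dr=(L/\Phi)^\gamma dt$, the inequality becomes $L_{rr}+\kappa L\ge0$. Thus it says that the rotationally symmetric annulus with the same $L$ and $\Phi$ also has curvature at most $\kappa$.

In {\bf Section 2} we prove \eqref{main} on smooth surfaces and show that $\Lambda_p$ cannot be increased (Theorem~\ref{thm:smooth} and Proposition~\ref{prop:sharp}). For $p\le3$ the breakdown is complete: beyond the length $\pi/\sqrt\kappa$ there is no lower bound for $L''$ in terms of $L$, $L'$ and $\Phi$. On smooth surfaces the case $\kappa=0$ is contained in \cite[Theorem 1.1]{AV2}, and the case $p=2$, $\kappa<0$ follows from \cite[Proposition 2.9]{AV1} and Jensen's inequality. To our knowledge the case $\kappa>0$ is new even for harmonic functions on the round sphere.

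{\bf Section 3} treats BIC surfaces. We use smooth approximation, as in~\cite{AV1}. For $p\neq2$, however, the potential and its level curves change with the conformal factor, and length is in general only lower semicontinuous. The main step is to show that the lengths do converge, at every level (Lemma~\ref{lem:B}). We also prove that equality occurs only on rotationally symmetric annuli of constant curvature (Theorem~\ref{thm:rigid}).

In {\bf Section 4} we prove the converse by a blow-up argument. Appendix A gives a short independent proof of the conjecture from~\cite{AV1}, which also allows cusps. Appendix B contains the proof of an inequality on the circle. We consider only the interior levels $t_1<t<t_2$; the boundary levels, which \cite[Theorem 3.2]{AV1} includes for $p=2$ and $\kappa=0$, are not discussed here.

\section{Isoperimetric inequality}

In this section $u$ is a potential on a smooth Riemannian surface with Gaussian curvature $K$, and all operators refer to its metric $g$. The function $u$ is smooth and has no critical points. Indeed, critical points are isolated, and there are none when the boundary is of class $C^{1,\alpha}$, see~\cite{AS} and \cite[Section 3]{AV2}; one applies this between two regular levels. Put
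\[
f=\frac1{|\nabla u|},\qquad \psi=\log f,\qquad \nu=f\nabla u,\qquad k=\dv\nu,\qquad m=(L/\Phi)^\gamma .
\]
Let $s$ be the arc length on $\Gamma_t=\{u=t\}$. Then $\Phi=\int_{\Gamma_t}f^{1-p}ds$, so $m(t)$ is the power mean of order $1-p$ of $f$ on $\Gamma_t$. The following formulas are, in different notation, those of \cite[Section 2]{AV2}.

\begin{lem}\label{lem:L}
Let $\mathsf M$ be the symmetric endomorphism with eigenvalue $p-1$ on $\nu$ and $1$ on $\nu^\perp$. Then
\begin{gather}
k=(p-1)\langle\nabla\psi,\nu\rangle,\qquad -\dv(\mathsf M\nabla\psi)=K,\label{psi}\\
L'=\int_{\Gamma_t}kf\,ds,\qquad L''=\int_{\Gamma_t}\big(\gamma k^2f^2+f_s^2-Kf^2\big)\,ds.\label{L2}
\end{gather}
\end{lem}

\begin{proof}
The form $\star|\nabla u|^{p-2}du$ is closed, so it equals $d\theta$ with $\theta\in\R/\Phi\mathbb Z$. In the coordinates $(t,\theta)$ we have $g=f^2dt^2+f^{2(p-1)}d\theta^2$. Hence $ds=f^{p-1}d\theta$, $kf=(p-1)\psi_t$, and the curvature formula for an orthogonal metric gives
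\[
-Kf^p=(p-1)(f^{p-2}\psi_t)_t+(f^{2-p}\psi_\theta)_\theta .
\]
This proves \eqref{psi}. Next, $L'=\int f\cdot(p-1)f^{p-2}\psi_t\,d\theta$. Differentiate again, insert the curvature formula and integrate by parts in $\theta$ to get \eqref{L2}.
\end{proof}

The critical length comes from the next lemma. For $p=3$ it is due to Exner--Harrell--Loss~\cite{EHL}, see also~\cite{DELL}. For $p>3$ it belongs to a well-studied family of interpolation inequalities and may be known; we give a proof in Appendix B.

\begin{lem}\label{lem:circle}
Let $f>0$ be smooth on a circle of length $L$, and let $m=\big(\frac1L\int f^{1-p}ds\big)^{-\gamma}$. Then
\[
0\le\int(f^2-m^2)\,ds\le\frac{L^2}{\Lambda_p}\int f_s^2\,ds .
\]
\end{lem}

\begin{theorem}[Isoperimetric inequality]\label{thm:smooth}
Let $K\le\kappa$ in $\Om$, and let $\mathcal D=(\Psi(L))''+\kappa\Phi^{-2\gamma}L^{1+\gamma}$. Then
\begin{equation}\label{deficit}
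L^\gamma\,\mathcal D\ \ge\ \gamma\int_{\Gamma_t}\Big(kf-\frac{L'}L\Big)^2ds+\int_{\Gamma_t}(\kappa-K)f^2ds+\Big(1-\frac{\kappa^+L^2}{\Lambda_p}\Big)\int_{\Gamma_t}f_s^2\,ds .
\end{equation}
In particular \eqref{main} holds. Suppose that $\kappa L^2<\Lambda_p$ on an interval $(a,b)$. Then $\mathcal D=0$ on $(a,b)$ if and only if on $\{a<u<b\}$
\begin{equation}\label{model}
g=dr^2+W(r)^2d\theta^2,\qquad W''+\kappa W=0,\qquad u=u(r).
\end{equation}
\end{theorem}

\begin{proof}
We have $L^\gamma\mathcal D=L''-\gamma (L')^2/L+\kappa Lm^2$. By \eqref{L2} this equals
\[
\gamma\int\Big(kf-\frac{L'}L\Big)^2ds+\int(\kappa-K)f^2ds+\int f_s^2\,ds-\kappa\int(f^2-m^2)\,ds,
\]
and Lemma~\ref{lem:circle} gives \eqref{deficit}. If $\mathcal D=0$ on $(a,b)$, then $K=\kappa$ and $f=f(t)$ there, which gives \eqref{model} with $dr=f\,dt$ and $W=f^{p-1}$. Conversely, under \eqref{model} all four integrals vanish.
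\end{proof}

The models \eqref{model} include annuli in cones, flat cylinders and hyperbolic collars. We now show that the restriction on the length is necessary.

\begin{prop}\label{prop:sharp}
Let $\kappa,\ell>0$, and let $\Sigma$ be the surface of constant curvature $\kappa$ with metric $dr^2+\cos^2(\sqrt\kappa\,r)\,ds^2$, where $|r|<\pi/(2\sqrt\kappa)$ and $s\in\R/\ell\mathbb Z$.
\begin{enumerate}
\item If $\kappa\ell^2>\Lambda_p$, some potential in $\Sigma$ has $L(0)=\ell$ and $\mathcal D(0)<0$.
\item If $\kappa\ell^2>\pi^2$, there are potentials in $\Sigma$ with $L(0)=\Phi=\ell$, $L'(0)=0$ and $L''(0)$ arbitrarily negative.
\end{enumerate}
\end{prop}

\begin{proof}
Let $f$ be a positive trigonometric polynomial on $\R/\ell\mathbb Z$. By the Cauchy--Kovalevskaya theorem there is a $p$-harmonic function near the geodesic $\{r=0\}$ with $u=0$ and $u_r=1/f$ on it. For small $\delta$ it is a potential on the annulus $\{|u|<\delta\}$. By \eqref{L2}, $L'(0)=0$ and $L''(0)=\int(f_s^2-\kappa f^2)\,ds$.

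For (2), choose $\pi/\sqrt\kappa<\ell'<\ell$, and let $f_0=\sin(\pi s/\ell')$ on $[0,\ell']$ and $f_0=0$ elsewhere. Then $\int((f_0)_s^2-\kappa f_0^2)\,ds<0$. Take positive trigonometric polynomials $f_n\to f_0$ in $W^{1,2}$. Their means $m_n$ of order $1-p$ tend to $0$. For $f=f_n/m_n$ we get $\Phi=\ell$ and $L''(0)\to-\infty$.

For $p\le3$, (1) follows from (2). For $p>3$ take $f=1+\ep\cos(2\pi s/\ell)$. Then
\[
\ell^\gamma\mathcal D(0)=\int f_s^2\,ds-\kappa\int(f^2-m^2)\,ds=\frac{\ell\ep^2}2\Big(\frac{4\pi^2}{\ell^2}-(p+1)\kappa\Big)+O(\ep^3),
\]
which is negative for small $\ep$.
\end{proof}

\begin{rem}
For $p>3$ the optimal bound in the remaining range $\Lambda_p<\kappa L^2<\pi^2$ is implicit. Let $C_p(\lambda)$ be the supremum of $\int_0^1(\lambda f^2-f_s^2)\,ds$ over positive $1$-periodic $f$ with $\int_0^1f^{1-p}ds=1$. It is finite for $\lambda<\pi^2$, by the coercivity shown in Appendix B. Formula \eqref{L2} gives $L''-\gamma(L')^2/L\ge-C_p(\kappa L^2)\,m^2/L$, and the construction above shows that this cannot be improved.
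\end{rem}

\section{Surfaces with bounded integral curvature}

Let $(S,d)$ be a BIC surface, not necessarily compact, with curvature measure $\omega$ and area measure $A=\mathcal H^2$; see~\cite{Re,Tr} for the theory. We assume that there are no cusps, that is, $\omega(\{x\})<2\pi$ for all $x$. By theorems of Reshetnyak and Huber, $S$ has conformal charts in which $d$ is the length metric of $g=e^{2v}|dz|^2$. Here $v$ is a difference of subharmonic functions, $\omega=-\Delta v$ and $dA=e^{2v}dx$. An annulus is covered by a single chart, so we regard it as a plane domain. From now on $\nabla$, $\Delta$, $\dv$, $|\cdot|$ and $dx$ are Euclidean.

The $p$-energy is
\[
E(\vp;V)=\int_V|\nabla\vp|^p\,w\,dx,\qquad w=e^{(2-p)v}.
\]
Call $\vp$ \emph{admissible} if it is continuous, belongs to $W^{1,1}_{\loc}$ outside a locally finite set, and has locally finite energy. An admissible $u$ is \emph{$p$-harmonic} in $\Om$ if $E(u;V)\le E(u+\zeta;V)$ for all admissible $\zeta$ with compact support in $V\Subset\Om$. On smooth surfaces this is the usual notion, and for $p=2$ it is the one used in~\cite{AV1}.

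\begin{theorem}\label{thm:main}
Let $S$ be a BIC surface without cusps and let $1<p<\infty$. The level sets of every potential are rectifiable Jordan curves, and $L$ is continuous. Moreover, for every $\kappa\in\R$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\omega\le\kappa A$;
\item[(ii)] every potential on an annulus in $S$ satisfies \eqref{main} in the sense of distributions.
\end{enumerate}
In (ii) it suffices to consider annuli contained in the members of some open cover of $S$.
\end{theorem}

\begin{theorem}\label{thm:rigid}
Let $\omega\le\kappa A$. Suppose that a potential gives equality in \eqref{main} on an interval $(a,b)$ where $\kappa L^2<\Lambda_p$. Then the metric is smooth on $\{a<u<b\}$ and has the form \eqref{model}.
\end{theorem}

We first collect the facts needed in the proofs.

\smallskip
\noindent{\bf Potentials.} Locally, $v$ is a harmonic function plus the logarithmic potential of $\omega$. So $w$ is, up to a smooth positive factor, a geometric mean of powers $|z-\xi|^c$. These are Muckenhoupt $A_p$ weights for $-2<c<2(p-1)$, and the $A_p$ condition is preserved by geometric means. Hence $w$ is an $A_p$ weight on discs in which $|\omega|$ is small in terms of $p$. The same is true if $\omega$ is an atom of mass $2\pi\beta$, $0<\beta<1$, plus a measure which is small in terms of $p$ and $\beta$. Where $w$ is locally $A_p$, mollifications converge in energy, and the theory of \cite[Chapters 3, 6 and 15]{HKM} applies. In particular the strong maximum principle holds, and \eqref{DP} is solvable on smoothly bounded annuli, with a solution continuous up to the boundary.

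On any BIC surface the weak maximum principle follows by truncation. The strong one holds off a locally finite set, and therefore everywhere, by the weak principle on small discs around the exceptional points. Comparing a potential $u$ with $u+\delta\chi(u)$, where $\chi\in C_c^1(t_1,t_2)$, gives $\int\chi'(u)|\nabla u|^pw\,dx=0$. Thus $E(u;\{a<u<b\})=\Phi\,(b-a)$, and $0<\Phi<\infty$. For $t_1<a<b<t_2$ we write
\[
D=\{a<u<b\},\qquad \hat u=\max\{a,\min\{u,b\}\}.
\]
By the maximum principle, $\{u\le a\}$ and $\{u\ge b\}$ become continua when the ends of $\Om$ are added, and $D$ is an annulus. It is \emph{essential}, meaning that it separates the ends of $\Om$. A potential on an essential subannulus is always extended to $\Om$ by its two limit values. The extension satisfies the weak maximum and minimum principles on discs.

\smallskip
\noindent{\bf Tame convergence.} We say that $v_j\to v$ \emph{tamely} in $\Om$ if $v_j\to v$ in $L^1_{\loc}$ and every point has a neighbourhood $V$ with
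\[
\limsup|\omega_j|(V)<\infty,\qquad\limsup\omega_j^+(V)<2\pi .
\]
It is enough that $v_j$ be defined on each compact set for large $j$. An index $j$ marks the objects associated with $v_j$. The mollifications $v*\eta_{1/j}$, with a radial kernel $\eta$, converge tamely. For a tame sequence we have the following facts.

\begin{enumerate}
\item[(F1)] Every point has a neighbourhood on which the distances $d_j$ converge uniformly to $d$. This is Reshetnyak's theorem \cite[Theorem 7.3.1]{Re}; see also~\cite{CL}.

\item[(F2)] The logarithmic potential $P$ of a measure of total variation $\ep$, supported in a bounded set $V$, satisfies $\int_Ve^{c|P|/\ep}dx\le C(c,V)$ for $c<4\pi$, see~\cite{BM}. Hence on each compact set $e^{v_j}$ is bounded in $L^q$ for some $q>2$, and $e^{2v_j}\to e^{2v}$ in $L^1_{\loc}$.

Pass to a subsequence for which $|\omega_j|$ converges weakly. Given $N$, the sequence $e^{N|v_j|}$ is bounded in $L^1_{\loc}(\Om\setminus Z)$, where $Z$ is the locally finite set of atoms of the limit above a suitable size. We take $N$ large in terms of $p$. Then, on $\Om\setminus Z$, the weight $w$ is locally $A_p$, and the powers of $w_j$ used below converge in $L^1_{\loc}$. By H\"older's inequality, a bounded sequence $u_j$ with bounded energies $E_j(u_j)$ is bounded in $W^{1,q}_{\loc}(\Om\setminus Z)$ for $q=(p+1)/2$.

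\item[(F3)] Let continuous functions $u_j$ satisfy the weak maximum and minimum principles on discs and be bounded in $W^{1,q}_{\loc}(\Om\setminus Z)$, with $q>1$. If they converge in $L^1_{\loc}$ to a continuous function, they converge locally uniformly. Indeed, by Fatou's lemma, on almost every small circle around a given point a subsequence is bounded in $W^{1,q}$ and so converges uniformly. The two principles then control the values inside the circle.
\end{enumerate}

\begin{lem}\label{lem:A}
Let $v_j\to v$ tamely in an annulus $\Om$, with each $w_j$ locally $A_p$. Let $u$ be a potential for $v$ on $\Om$, and let $D$ and $\hat u$ be as above. Along a subsequence there are smoothly bounded essential annuli $D_j\Subset D$ whose potentials $u_j$ for $v_j$, with boundary values $a$ and $b$, satisfy
\[
u_j\to\hat u\ \text{ uniformly},\qquad \Phi_j\to\Phi,\qquad |\nabla u_j|e^{v_j}\to|\nabla\hat u|e^v\ \text{ in }L^1 .
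\]
\end{lem}

\begin{proof}
Enlarge $Z$ so that $u\in W^{1,1}_{\loc}(\Om\setminus Z)$. Choose $T_n:\R\to[a,b]$ with $0\le T_n'\le1+1/n$, equal to $a$ near $(-\infty,a]$, equal to $b$ near $[b,\infty)$, and locally constant near the finite set $u(Z\cap\overline D)$. Mollifying $T_n(u)$ gives smooth functions $\vp_n$ whose gradients have compact support in $D\setminus Z$, with $\limsup E(\vp_n)\le E(\hat u)$. Let $D_n\Subset D$ be a smoothly bounded essential annulus containing this support. By (F2), $E_j(\vp_n)\to E(\vp_n)$ as $j\to\infty$. Choosing $j=j(n)$ large and relabelling, we obtain potentials with
\[
\limsup E_j(u_j)\le E(\hat u).
\]

By (F2), a subsequence converges weakly in $W^{1,q}_{\loc}(\Om\setminus Z)$ to a function $\hat u+\zeta$, and $w_j^{1/p}\nabla u_j\rightharpoonup w^{1/p}\nabla(\hat u+\zeta)$ in $L^p$. Thus $E(\hat u+\zeta)\le\liminf E_j(u_j)\le E(\hat u)$. The function $\zeta$ is bounded and vanishes almost everywhere outside $D$.

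We claim that $\zeta$ is a limit in energy of admissible functions supported in a fixed compact subset of $\Om$. If $p\ge2$, then $\int|\nabla u_j|^2dx\le E_j(u_j)^{2/p}A_j(D)^{1-2/p}$ is bounded. By the Courant--Lebesgue lemma and the maximum principle the $u_j$ are equicontinuous, so $\zeta$ itself is admissible. If $p<2$, cut $\zeta$ off near $Z$ with logarithmic cut-off functions $\chi$, and then mollify. The cost of the cut-off is arbitrarily small, since $E(\chi;V)\le(\int|\nabla\chi|^2dx)^{p/2}A(V)^{1-p/2}$. This proves the claim.

Since $u$ minimizes the energy and $\nabla\zeta=0$ almost everywhere outside $D$, we get $E(\hat u)\le E(\hat u+\zeta/2)$. Strict convexity now forces $\zeta=0$. Hence $E_j(u_j)\to E(\hat u)$, that is, $\Phi_j\to\Phi$, and $w_j^{1/p}\nabla u_j$ converges strongly in $L^p$. Multiplying by $e^{2v_j/p'}$, which converges in $L^{p'}_{\loc}$ with $p'=p/(p-1)$, gives the $L^1$ convergence. The uniform convergence follows from (F3).
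\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:B}
Let $v_j\to v$ tamely in an annulus $\Om$, and let $u$ be a potential for $v$ on $\Om$. Let $u_j$ be potentials for $v_j$ on essential annuli in $\Om$, with bounded fluxes, such that $u_j\to\hat u$ uniformly. Then $\{u=t\}$ is a rectifiable Jordan curve for $a<t<b$. Moreover, $L$ is continuous on $(a,b)$, and $L_j\to L$ locally uniformly on $(a,b)$.
\end{lem}

\begin{proof}
We may pass to subsequences freely. In Steps 1--4 we assume that the $v_j$ are smooth, and we use the notation of Section 2.

\emph{Step 1: the functions $|k_j|e^{2v_j}$ are equi-integrable on compact subsets of $D$.} By conformal invariance, \eqref{psi} becomes
\[
-\dv(\mathsf M_j\nabla\psi_j)=\omega_j,\qquad\psi_j=v_j-\log|\nabla u_j|,
\]
where the symmetric matrix $\mathsf M_j$ has eigenvalues $1$ and $p-1$. Take a disc $B$ with $2B\Subset D$. Let $G_j$ solve the same equation in $2B$ with zero boundary values. Since $|\omega_j|(2B)$ is bounded, $G_j$ is bounded in $W^{1,q}(2B)$ for all $q<2$, see~\cite{LSW}. The function $h_j=\psi_j-G_j$ solves the homogeneous equation. We have
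\[
p\,\psi_j^-\le\log^+\big(|\nabla u_j|^pw_j\big)+2|v_j| ,
\]
so $h_j^-$ is bounded in $L^1(2B)$. The local maximum estimate \cite[Chapter 8]{GT} bounds $h_j$ from below on $\frac32B$. By Harnack's inequality, along a subsequence either $h_j$ is bounded on $B$, or $h_j\to+\infty$ uniformly on $B$.

In the first case $\psi_j$ is bounded in $L^1(B)$. In the second case $\psi_j\to+\infty$ in measure on $B$. Then $\nabla u_j\to0$ in measure, and by (F2) the function $u$ is constant on $B$. The two cases cannot occur on overlapping discs. Since $D$ is connected and $u$ is not constant on $D$, the second case never occurs.

Caccioppoli's inequality for $h_j$ now shows that $\nabla\psi_j$ is bounded in $L^q_{\loc}(D)$ for every $q<2$. By \eqref{psi}, $|k_j|e^{2v_j}\le(p-1)|\nabla\psi_j|e^{v_j}$. By (F2) and H\"older's inequality, on each compact set the right side is bounded in $L^q$ for some $q>1$.

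\emph{Step 2: level curves almost minimize length.} For $a<\alpha<\beta<b$ put
\[
R_j(\alpha,\beta)=\int_{\{\alpha<u_j<\beta\}}|k_j|\,dA_j .
\]
For large $j$ the domain of integration lies in a fixed compact subset of $D$, so $R_j(\alpha,\beta)$ is bounded. Let $c$ be an essential piecewise smooth loop in $\{\alpha<u_j<\beta\}$. Then, for $t,t'\in[\alpha,\beta]$,
\begin{equation}\label{calib}
|L_j(t)-L_j(t')|\le R_j(\alpha,\beta),\qquad \operatorname{length}_j(c)\ge L_j(\alpha)-R_j(\alpha,\beta).
\end{equation}
Both estimates follow from the divergence theorem for the unit field $\nu_j$. For the second, perturb $c$, pass to a simple essential subloop, and integrate over the region between it and $\{u_j=\alpha\}$. Furthermore, $\int_\alpha^\beta L_j\,dt\le E_j(u_j)^{1/p}A_j(D)^{1/p'}$ by the coarea formula. Hence the $L_j$ are locally uniformly bounded.

\emph{Step 3: the level sets of $u$.} Fix $t\in(a,b)$. By (F1) and the Arzel\`a--Ascoli argument, a subsequence of the curves $\{u_j=t\}$ converges uniformly to an essential loop in $\{u=t\}$ of length at most $\liminf L_j(t)$. Its trace is a locally connected continuum separating the ends of $\Om$, so it contains an essential Jordan curve $J$. By the strong maximum principle, $u>t$ on one side of $J$ and $u<t$ on the other. Therefore $\{u=t\}=J$ and
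\[
0<L(t)\le\liminf L_j(t)<\infty .
\]
In particular $A(J)=0$, so $J$ has Lebesgue measure zero.

\emph{Step 4: convergence.} Since $J$ is a null set, Step 1 and the uniform convergence of $u_j$ show that
\[
R(\delta):=\limsup_jR_j(t-\delta,t+\delta)\to0\qquad\text{as }\delta\to0 .
\]
Choose a fine partition of $J$ and join consecutive points by shortest $g_j$-geodesics. By (F1), for large $j$ this gives essential loops in $\{|u_j-t|<\delta\}$ of length at most $L(t)+o(1)$. By \eqref{calib}, $\limsup L_j(t)\le L(t)+2R(\delta)$. Thus $L_j(t)\to L(t)$. The first estimate in \eqref{calib} then shows that $L$ is continuous and that the convergence is locally uniform.

\emph{Step 5: general $v_j$.} Fix a compact interval $I\subset(a,b)$. For each fixed $j$, apply Lemma~\ref{lem:A} and Steps 1--4 to $u_j$ and the mollifications of $v_j$. This gives a mollification $\tilde v_j$, at a scale below $1/j$, and a potential $\tilde u_j$ for it with the following properties. The function $\tilde v_j$ is within $1/j$ of $v_j$ in $L^1$ on an exhausting sequence of compact sets, and
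\[
\sup|\tilde u_j-u_j|+|\tilde\Phi_j-\Phi_j|+\sup_I|\tilde L_j-L_j|<1/j .
\]
Then $\tilde v_j\to v$ tamely, and the smooth case applies to $\tilde u_j$.
\end{proof}

Applied to the mollifications of $v$, the two lemmas prove the first assertion of Theorem~\ref{thm:main}. They also give the coarea formula
\begin{equation}\label{coarea}
\int\chi L\,dt=\int\chi(u)|\nabla u|e^v\,dx,\qquad\chi\in C_c(t_1,t_2).
\end{equation}
Since \eqref{main} is preserved under locally uniform convergence of $L$ and convergence of $\Phi$ and $\kappa$, we obtain the following.

\begin{cor}\label{cor:stable}
Let $v_j\to v$ tamely, with each $w_j$ locally $A_p$, and let $\kappa_j\to\kappa$. If all potentials for $v_j$ satisfy $(\mathrm I_{\kappa_j})$, then all potentials for $v$ satisfy \eqref{main}.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm (i)$\Rightarrow$(ii)}]
By Theorem~\ref{thm:smooth} and Corollary~\ref{cor:stable}, it suffices to find, on each domain $V\Subset\Om$, smooth $v_j\to v$ tamely with $K_j\le\kappa_j\to\kappa$.

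If $\kappa\le0$, take $v_j=v*\eta_{1/j}$. By Jensen's inequality, $\Delta v_j\ge|\kappa|\,e^{2v}*\eta_{1/j}\ge|\kappa|e^{2v_j}$.

If $\kappa>0$, write $v=v^1+v^2$ on $V$, where $v^2$ is the logarithmic potential of $\kappa e^{2v}\mathbf 1_V$. Then $v^2$ is continuous by (F2), and $v^1$ is subharmonic, so $v^1\le v^1*\eta_{1/j}$. Put $v_j=v^1*\eta_{1/j}+v^2*\eta_{\delta_j}$. If $\delta_j$ is small enough, uniform continuity gives
\[
-\Delta v_j\le\kappa\,e^{2v}*\eta_{\delta_j}\le\kappa\,e^{2v^1*\eta_{1/j}+2v^2}*\eta_{\delta_j}\le\kappa(1+1/j)\,e^{2v_j}
\]
on an exhausting sequence of compact subsets of $V$. The first inequality also shows that $\omega_j^+$ does not concentrate, so the convergence is tame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We may assume $t_1<a<b<t_2$. On $(a,b)$ the function $L$ solves an ordinary differential equation, so it is smooth. Take $v_j$ and $\kappa_j$ as in the previous proof, and $u_j$ from Lemma~\ref{lem:A}. On compact subintervals of $(a,b)$ the functions $\mathcal D_j$ of Theorem~\ref{thm:smooth} are eventually non-negative. They tend to $0$ as distributions, and hence in $L^1_{\loc}$. It follows that $L_j\to L$ in $C^1_{\loc}$.

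Along a subsequence $\mathcal D_j(t)\to0$ for almost every $t$. For such $t$, \eqref{deficit} shows that $f_j-m(t)\to0$ uniformly on $\{u_j=t\}$ and that $k_jf_j-L'/L\to0$ in $L^2(ds)$. So $\int_{\{u_j=t\}}k_j\,ds\to L'/m=\Phi^\gamma(\Psi(L))'$. For two such levels $\alpha<\beta$, the Gauss--Bonnet formula and the equality in \eqref{main} give
\[
\omega_j(\{\alpha<u_j<\beta\})\to-\Phi^\gamma\big[(\Psi(L))'\big]_\alpha^\beta=\kappa\int_\alpha^\beta Lm\,dt .
\]
Also $|\int f_j\,ds-L_jm_j|\le L_j^{3/2}(\int(f_j)_s^2\,ds)^{1/2}$, which tends to $0$ in $L^1(\alpha,\beta)$. Hence
\[
A_j(\{\alpha<u_j<\beta\})=\int_\alpha^\beta\!\!\int f_j\,ds\,dt\to\int_\alpha^\beta Lm\,dt .
\]
The non-negative measures $\kappa_jA_j-\omega_j$ converge weakly to $\kappa A-\omega$, and their masses on these sets tend to $0$. Therefore $-\Delta v=\kappa e^{2v}$ on $\{a<u<b\}$. By (F2) and elliptic regularity $v$ is smooth there, and Theorem~\ref{thm:smooth} applies.
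\end{proof}

\section{Curvature bounds from level curves}

In this section we prove the implication (ii)$\Rightarrow$(i) of Theorem~\ref{thm:main}. We work in a small chart in which (ii) holds, and we use two preliminary observations.

First, if $g$ satisfies (ii) with $\kappa$, then $\lambda^{-2}g$ satisfies it with $\kappa\lambda^2$. Second, if $\omega(\{0\})=2\pi\beta$, there are constants $c_\rho$ such that
\begin{equation}\label{blow}
v(\rho z)-c_\rho\to-\beta\log|z|\qquad\text{in }L^1_{\loc}(\C)\text{ as }\rho\to0 .
\end{equation}
This follows from Poincar\'e's inequality, since the potential representation of $v$ gives
\[
\frac1\rho\int_{B_\rho}\big|\nabla(v+\beta\log|z|)\big|\,dx\le C\rho+C\int_{\xi\ne0}\min\Big\{1,\frac\rho{|\xi|}\Big\}\,d|\omega|(\xi)\to0 .
\]

\begin{lem}\label{lem:atoms}
If (ii) holds, then $\omega$ has no positive atoms.
\end{lem}

\begin{proof}
Suppose that $\omega(\{0\})=2\pi\beta$ with $0<\beta<1$. The convergence \eqref{blow} is tame, and on each compact set the weights are eventually $A_p$. The scale factors $\lambda=\rho e^{c_\rho}$ tend to $0$, because $A(B_\rho)\to0$. By Corollary~\ref{cor:stable}, $\Psi(L)$ is convex for every potential on the Euclidean cone of angle $\vartheta=2\pi(1-\beta)$. We show that this is false.

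Let $o$ be the vertex. Take two points that divide the unit circle around $o$ into equal arcs, and let $\tau$ be one of these arcs. The two points are joined by two segments of length $\ell=2\sin(\vartheta/4)<2$, which bound a bigon $Q$ with $o$ in its interior. Let $\Om_\delta$ be the $\delta$-neighbourhood of $Q\cup\tau$, with its boundary smoothed. It is an annulus, and the lengths of both boundary curves tend to $|\tau|+\ell$ as $\delta\to0$.

Let $u$ be a potential on $\Om_\delta$. Near $\partial\Om_\delta$ the metric is smooth, so $u$ is $C^1$ up to the boundary~\cite{Li}, and $\nabla u\ne0$ there by Hopf's lemma. Hence $L(t)$ tends to the lengths of the boundary curves as $t\to t_1,t_2$.

An essential loop in $Q\cup\tau$ through $o$ must traverse $\tau$, and must also run from an endpoint of $\tau$ to $o$ and back to an endpoint. Its length is thus at least $|\tau|+2$. By the Arzel\`a--Ascoli theorem, the level curve of $u$ through $o$ has length at least $|\tau|+2-o(1)$. For small $\delta$ this exceeds both boundary lengths, which contradicts the convexity of $\Psi(L)$.
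\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, {\rm (ii)$\Rightarrow$(i)}]
Let $\sigma=\omega-\kappa A$, and suppose that $\sigma^+\ne0$. We zoom in at a typical point of $\sigma^+$ and linearize \eqref{main} around a round Euclidean annulus.

\emph{Step 1: choice of the point and the chart.} By Besicovitch's differentiation theorem there is a point, say $0$, at which
\[
\sigma^-(B_\rho)=o(\sigma^+(B_\rho)),\qquad A(B_\rho)+\rho^2\le C\sigma^+(B_\rho)\qquad\text{as }\rho\to0 .
\]
In particular $|\omega|(B_\rho)\le C\sigma^+(B_\rho)$, and this tends to $0$ by Lemma~\ref{lem:atoms}. Since $\sigma^+(B_\rho)\ge c\rho^2$, there are radii $\rho_j\to0$ with
\begin{equation}\label{doubling}
\ep_j:=\sigma^+(B_{10\rho_j})\le10^6\,\sigma^+(B_{\rho_j/10}).
\end{equation}
For $|\xi|<10$ write $v(\rho_j\xi)=h_j(\xi)+P_j(\xi)$. Here $P_j$ is the logarithmic potential, in the variable $\xi$, of the restriction of $\omega$ to this disc, and $h_j$ is harmonic. By \eqref{blow} with $\beta=0$, we have $h_j-h_j(0)\to0$ locally uniformly.

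Let $F_j$ be holomorphic with $F_j(0)=\frac32$, $F_j'(0)=1$ and $|F_j'|=e^{h_j-h_j(0)}$. Then $F_j\to\xi+\frac32$ locally uniformly. So for large $j$ we may use $z=F_j(\xi)$ as a coordinate on $\{|z|<4\}$. In this coordinate
\[
g=\lambda_j^2e^{2v_j}|dz|^2,\qquad v_j=P_j\circ F_j^{-1},\qquad\lambda_j=\rho_je^{h_j(0)} .
\]
By (F2), for all $c\in\R$ and $q<\infty$,
\begin{equation}\label{small}
\|e^{cv_j}-1\|_{L^q}=O(\ep_j),\qquad\|e^{cv_j}-1-cv_j\|_{L^q}=O(\ep_j^2).
\end{equation}
Hence $\lambda_j^2\le CA(B_{10\rho_j})=O(\ep_j)$. The metric $e^{2v_j}|dz|^2$ satisfies (ii) with $\kappa_j=\kappa\lambda_j^2=O(\ep_j)$, and $\sigma=-\Delta v_j-\kappa_je^{2v_j}dx$. Moreover $v_j\to0$ tamely. From now on we drop the index $j$, except in $\kappa_j$.

\emph{Step 2: the potential is almost radial.} Let $D=\{1<|z|<2\}$ and $r=|z|$. The function $u_0=\Psi(r)$ is a Euclidean potential with flux $2\pi$ and $|\nabla u_0|=r^{-\gamma}$. Let $u=u_0+\phi$ be the potential for $v$ on $D$ with the same boundary values. Put $\mathbf a(X)=|X|^{p-2}X$ and $N(x)=x^2(1+x)^{p-2}$. For $|X|$ in a compact subset of $(0,\infty)$ and all $Y$,
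\begin{equation}\label{vec}
(\mathbf a(X+Y)-\mathbf a(X))\cdot Y\ge cN(|Y|),\qquad|\mathbf a(X+Y)-\mathbf a(X)-\mathbf a'(X)Y|\le CN(|Y|).
\end{equation}
Testing the equations of $u$ and $u_0$ with $\phi$ gives $\int wN(|\nabla\phi|)\,dx\le C\int|w-1||\nabla\phi|\,dx$. Now use Young's inequality in the form $xy\le\delta N(x)+C_\delta(y^2+y^{2+p'})$, with $x=|\nabla\phi|$ and $y=|1-1/w|$. Together with \eqref{small} it yields
\begin{equation}\label{phi}
\int_DwN(|\nabla\phi|)\,dx=O(\ep^2),\qquad\|\phi\|_{W^{1,q}(D)}=O(\ep),
\end{equation}
where $q$ is fixed with $1<q<\min\{p,2\}$. The second estimate follows from the first by H\"older's inequality, applied separately on $\{|\nabla\phi|\le1\}$ and $\{|\nabla\phi|>1\}$.

We use $t=\Psi(r)$ as the radial variable, so that $r'=r^\gamma$, where primes denote $d/dt$. By \eqref{phi} the energies are bounded, and by (F3) we have $u\to u_0$ uniformly. Lemma~\ref{lem:B}, with $\Om=\{\frac12<|z|<3\}$, gives
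\begin{equation}\label{Lunif}
L(t)\to2\pi r(t)\qquad\text{locally uniformly}.
\end{equation}

\emph{Step 3: the first order expansion of $L$.} Bars denote means over the circles $|z|=r$, and $e_r=z/|z|$. Testing the equation of $u$ with radial functions shows that $2\pi r\,\overline{w\,\mathbf a(\nabla u)\cdot e_r}$ is constant. Testing it with $\phi$ identifies the constant as $\Phi$. By \eqref{vec},
\[
r\,\mathbf a(\nabla u)\cdot e_r=1+(p-1)r^\gamma\phi_r+O(N(|\nabla\phi|)).
\]
Multiply by $w$, take means, and use \eqref{small} and \eqref{phi}. We get
\begin{equation}\label{flux}
\bar\phi'=(1-\gamma)\bar v+\gamma\Big(\frac\Phi{2\pi}-1\Big)+O(\ep^2)\qquad\text{in }L^1(dt).
\end{equation}
In particular $\Phi\to2\pi$.

Let $\chi\in C_c^\infty(\Psi(1),\Psi(2))$. In \eqref{coarea} insert
\[
\chi(u)=\chi(u_0)+\chi'(u_0)\phi+O(|\phi|^q),\qquad|\nabla u|=r^{-\gamma}+\phi_r+O(|\nabla\phi|^q),
\]
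and expand $e^v$ by \eqref{small}. We have $|\chi(u)-\chi(u_0)||\nabla\phi|\le C|\phi|^{q-1}|\nabla\phi|$, and the products of $e^v-1$ with $|\phi|+|\nabla\phi|$ have integral $O(\ep^2)$. So all mixed terms contribute $O(\ep^q)$, and
\begin{align*}
\frac1{2\pi}\int\chi L\,dt&=\int\Big[\chi(u_0)r^{-\gamma}(1+\bar v)+\big(\chi(u_0)\bar\phi\big)_r\Big]r\,dr+O(\ep^q)\\
&=\int\chi\,r^\gamma\big[r^{1-\gamma}(1+\bar v)-\bar\phi\big]dt+O(\ep^q).
\end{align*}
Thus $r^{-\gamma}L/2\pi=r^{1-\gamma}(1+\bar v)-\bar\phi+O(\ep^q)$, where the error estimate holds against each fixed test function. Differentiate, using $(r^{1-\gamma})'=1-\gamma$ and \eqref{flux}. The terms $(1-\gamma)\bar v$ cancel, and we find
\[
(r^{-\gamma}L)'=2\pi r\bar v_r+\mathrm{const}+O(\ep^q)
\]
in the same sense. Therefore
\begin{equation}\label{expansion}
\int r^{-\gamma}L\,\chi''dt=-\int\nabla v\cdot\nabla\big(\chi(u_0)\big)\,dx+O(\ep^q)=-\int\chi(u_0)\,d\omega+o(\ep).
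\end{equation}

\emph{Step 4: the contradiction.} Fix $\chi\ge0$ with $\chi(u_0)\ge1$ on $\{|z-\frac32|<\frac14\}$. By \eqref{Lunif}, for large $j$ we have $\kappa_jL^2<\Lambda_p$ near the support of $\chi$, so $(\mathrm I_{\kappa_j})$ holds there. In particular $\Psi(L)$ is semiconvex, so $L$ is Lipschitz and $L''$ is a measure. A direct computation gives, as measures,
\[
(r^{-\gamma}L)''=r^{-\gamma}\Big[L^\gamma(\Psi(L))''+\gamma L\Big(\frac{L'}L-\frac{r'}r\Big)^2\Big]\ge-\kappa_j\,r^{-\gamma}L\,(L/\Phi)^{2\gamma}.
\]
By \eqref{Lunif}, $\Phi\to2\pi$ and $\kappa_j=O(\ep)$, this implies
\[
\int r^{-\gamma}L\,\chi''dt\ge-2\pi\kappa_j\int\chi\,r^{1+\gamma}dt+o(\ep)=-\kappa_j\int\chi(u_0)e^{2v}dx+o(\ep).
\]
Comparing with \eqref{expansion} we get $\int\chi(u_0)\,d\sigma\le o(\ep)$. On the other hand, \eqref{doubling} and the estimate for $\sigma^-$ in Step 1 give $\int\chi(u_0)\,d\sigma\ge10^{-6}\ep-o(\ep)$. This contradiction shows that $\sigma\le0$.
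\end{proof}

\section*{Appendix A: a direct proof of the converse for harmonic functions}

For $p=2$ and $\kappa=0$ the converse has a short proof. It needs neither the absence of cusps nor the assumption that $\Delta v$ is a measure. The conjecture in \cite[Remark 3.4]{AV1} is worded with convexity of $L$. Since it is posed as the converse of \cite[Theorem 3.2]{AV1}, we read it as referring to $\log L$. The last step below is the classical Montel--Rad\'o criterion. Related arguments show that the Euclidean isoperimetric inequality forces non-positive curvature, see~\cite{BR} and \cite[Section 7]{LW}.

\begin{propA}
Let $U\subset\C$ be open, and let $v$ be a Borel function with $v,e^v\in L^1_{\loc}(U)$. Suppose that for every conformal embedding $F$ of the unit disc into $U$ the function
\[
t\mapsto\log\int_{|z|=e^t}e^{v\circ F}|F'|\,|dz|
\]
is finite and convex on $(-\infty,0)$. Then $\Delta v\ge0$ in the sense of distributions.
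\end{propA}

On a BIC surface the integral is the length of a level curve of the harmonic function $\log|F^{-1}|$, so the conjecture follows.

\begin{proof}
Let $\lambda=e^{v\circ F}|F'|$, and let $M(r)$ be its mean over the circle of radius $r$ around a point $x$ of the disc. By the hypothesis, $\log M$ is a convex function of $\log r$. In particular $M$ is monotone near $0$. At a Lebesgue point of $\lambda$ with $0<\lambda(x)<\infty$, its limit at $0$ must be $\lambda(x)$. A convex function with a finite limit at $-\infty$ is non-decreasing, so $M(r)\ge\lambda(x)$ for $r<1-|x|$. Hence $\lambda\le\lambda*\eta_\delta$ almost everywhere, and letting $\delta\to0$ in $\delta^{-2}(\lambda*\eta_\delta-\lambda)$ gives $\Delta\lambda\ge0$.

For $\alpha\in\C=\R^2$, take for $F$ a local inverse of a multiple of a primitive of $e^{-\bar\alpha z}$. Since subharmonicity is conformally invariant, $e^{v+\alpha\cdot x}$ is subharmonic. That is, $\mu=e^v$ satisfies $\Delta\mu+2\alpha\cdot\nabla\mu+|\alpha|^2\mu\ge0$ for all $\alpha$. The same then holds for $\mu_\delta=\mu*\eta_\delta$, and minimizing over $\alpha$ gives $\Delta\log\mu_\delta\ge0$. Finally, $\log\mu_\delta\to v$ in $L^1_{\loc}$, because it converges almost everywhere and $v*\eta_\delta\le\log\mu_\delta\le\mu_\delta$.
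\end{proof}

\section*{Appendix B: Proof of Lemma~\ref{lem:circle}}

We use the integral identity method of Bidaut-V\'eron and V\'eron~\cite{BV}. Let $q=p-1$. Monotonicity of power means gives the first inequality, and it reduces the second to the case $q\ge2$. By scaling we may take $L=2\pi$. Fix $0<\lambda<1/(q+2)$. It suffices to show that $f\equiv1$ minimizes $\int((f')^2-\lambda f^2)$ among positive $f\in W^{1,2}$ with $\frac1{2\pi}\int f^{-q}=1$.

Such an $f$ has $\min f\le1$, and $\int(f-\min f)^2\le4\int(f')^2$. Since $4\lambda<1$, the functional is coercive, and a minimizing sequence has a uniformly convergent subsequence. The limit is positive. Indeed, a $W^{1,2}$ function with a zero has $\int f^{-q}=\infty$ when $q\ge2$, and Fatou's lemma excludes this. So a minimizer exists. It is smooth and solves $f''+\lambda f=cf^{-q-1}$ for some constant $c$.

Put $f=y^\beta$, where $\beta=\frac{q+4}{3(q+2)}$, and let $\alpha=1-\beta(q+2)$. Then
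\[
y''+(\beta-1)\frac{(y')^2}y+\frac\lambda\beta\,y=\frac c\beta\,y^\alpha .
\]
Multiply by $y''+\alpha(y')^2/y=y^{-\alpha}(y^\alpha y')'$ and integrate. The right side contributes zero. We have $\int y''(y')^2/y=\frac13\int(y')^4/y^2$ and
\[
\frac{\alpha+\beta-1}3+\alpha(\beta-1)=\frac{(q-2)(q+1)}{9(q+2)} .
\]
Therefore
\[
\int(y'')^2+\frac{(q-2)(q+1)}{9(q+2)}\int\frac{(y')^4}{y^2}=\lambda(q+2)\int(y')^2 .
\]
By Wirtinger's inequality $\int(y'')^2\ge\int(y')^2$. Since $\lambda(q+2)<1$, the function $y$ is constant. Letting $\lambda\to1/(q+2)$ completes the proof. \qed

\end{document}
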